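\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bdy}{\partial}
\newcommand{\tw}{{\rm tw}}
\def\co{\colon\thinspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp bounds for essential twisted checkerboard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lackenby and Purcell built immersed surfaces in a hyperbolic alternating link complement by removing crossings from the long twist regions of a diagram and twisting the resulting checkerboard surface back. For the two versions of their construction, they proved that the surface is essential if a long twist region means one with at least $54$, respectively $91$, crossings. We show that $6$ and $11$ crossings suffice, and that neither number can be lowered. More precisely, we determine exactly which twist regions may be shortened, and by how much, if the surface is always to be essential.
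\end{abstract}

\maketitle

\section{Introduction}

The checkerboard surfaces of a reduced alternating diagram are essential \cite{aumann, menasco-thist}, and they are a standard tool for studying the geometry of the link complement. They have one drawback. Their Euler characteristic records every crossing, whereas the hyperbolic structure hardly notices further crossings in a twist region that is already long.

To overcome this, Lackenby and Purcell \cite{lp} introduced twisted checkerboard surfaces. These are immersed, and their complexity does not grow with the long twist regions. They are a key ingredient in the lower bound on the cusp volume of an alternating knot \cite{lp:cusp}. The construction depends on a constant $N_\tw$, the number of crossings at which a twist region is declared to be long, and the surfaces were shown to be essential when $N_\tw$ is large.

In this paper we find the least value of $N_\tw$ for which this is true. We begin by recalling the construction.

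\subsection{Definitions}

Throughout, $K$ denotes both a hyperbolic link and a prime, twist reduced, alternating diagram of it. Here \emph{prime} means that a simple closed curve meeting the diagram transversely in two points has no crossings on one side. \emph{Twist reduced} means that a simple closed curve meeting the diagram only in two crossings, and passing between opposite regions at each, has a string of bigons on one side. A \emph{twist region} is a maximal string of bigons, or a crossing that meets no bigon. Since $K$ is hyperbolic, the diagram is connected and is not the standard diagram of a $(2,q)$--torus link. Color its regions blue and red in checkerboard fashion, and let $M=S^3\setminus{\rm int}(N(K))$.

A map $f\co (S,\bdy S)\to(M,\bdy M)$ of a compact surface is \emph{$\pi_1$--injective} if it is so on each component of $S$. It is \emph{boundary--$\pi_1$--injective} if a path $\alpha$ in $S$ with endpoints on $\bdy S$ is homotopic rel endpoints into $\bdy S$ whenever $f\circ\alpha$ is homotopic rel endpoints into $\bdy M$. We call $f$ \emph{essential} if it has both properties.

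\subsection{Twisted surfaces}

Choose any collection of twist regions whose bigons are red, and encircle each by a crossing circle $C$. Write the number of crossings in such a twist region as
\[ c=2n+r, \qquad n\geq 1,\quad r\in\{0,1,2\}. \]
We call $(n,r)$ the \emph{type} of $C$. Untwisting $n$ times along the disk bounded by $C$ removes $2n$ crossings and leaves $r$. When $r=2$, the disk is placed between the two remaining crossings.

Take the blue checkerboard surface of the untwisted diagram, which each $C$ punctures twice, and twist it back. It now meets $\bdy N(C)$ in two parallel curves, each running $n$ times along $N(C)$. So it meets the boundary of each meridian disk of $N(C)$ in $2n$ points. Join opposite points by diameters. The diameters sweep out an annulus if $n$ is odd, and two M\"obius bands if $n$ is even. Adding these gives the \emph{twisted checkerboard surface} $f\co S\to M$.

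The surface $S_{B,i}$ of \cite{lp}, for $i=0$ or $2$, is the case where one encircles all twist regions with at least $N_\tw$ crossings, and takes $r=1$ for odd $c$ and $r=i$ for even $c$. Twist regions with blue bigons are also encircled in \cite{lp}. Those circles miss the blue surface, and twisting back along them restores the ordinary checkerboard surface there, so we may ignore them.

Lackenby and Purcell proved that $S_{B,0}$ is essential if $N_\tw\geq54$, and that $S_{B,2}$ is essential if $N_\tw\geq91$ \cite[Theorems 1.5 and 1.6]{lp}. Our main result gives the optimal constants.

\begin{theorem}\label{thm:main}
The surface $S_{B,i}$ is $\pi_1$--injective and boundary--$\pi_1$--injective, provided $N_\tw\geq6$ if $i=0$, and $N_\tw\geq11$ if $i=2$. For every smaller value of $N_\tw$, there is a twist knot for which $S_{B,i}$ has neither property.
\end{theorem}

The same holds for the red surface, by exchanging colors. Theorem~\ref{thm:main} comes from a criterion that can be checked one crossing circle at a time.

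\begin{theorem}\label{thm:local}
Suppose that the type $(n,r)$ of every crossing circle satisfies
\begin{equation}\label{eq:hyp}
n\geq\max\{2,\,2r+1\}.
\end{equation}
Then $f\co S\to M$ is essential.
\end{theorem}

No further type can be allowed.

\begin{theorem}\label{thm:sharp}
For each type $(n,r)$ that violates \eqref{eq:hyp}, there is a twisted checkerboard surface, with all its crossing circles of that type, which is neither $\pi_1$--injective nor boundary--$\pi_1$--injective. When $r\geq1$, one may take $K$ to be the twist knot whose twist regions have $2n+r$ and $2$ crossings.
\end{theorem}

Thus the only twist regions that can cause trouble have $2$, $3$ or $5$ crossings when $i=0$, and $3$, $4$, $5$, $6$, $8$ or $10$ crossings when $i=2$. Theorem~\ref{thm:main} follows at once, using the examples of types $(2,1)$ and $(4,2)$ for its last assertion.

\subsection{Method and related work}

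The proof in \cite{lp} intersects a compressing disk with the twisted surface. The resulting planar graph has vertices of high valence, and so contains many adjacent bigons, which are then ruled out diagrammatically. Bavier \cite{bavier} extended this method to weakly generalized alternating knots, with $i=2$ and $N_\tw\geq121$. We know of no earlier improvement of the constants $54$ and $91$.

We cut instead along the \emph{ordinary} blue checkerboard surface of $K$. Its lifts to the universal cover are dual to a tree, and we follow a null-homotopic loop of $S$ inwards from the leaves of this tree. The main point is that certain edges, those dual to red bigons, can never cancel.

We work in the Dehn complex, whose non-positive curvature for prime alternating diagrams is due to Weinbaum \cite{weinbaum} and Wise \cite{wise}; see \cite[Chapter II.5]{bh}. Lifts of checkerboard surfaces are used as hyperplanes in a related cube complex by Sakai and Sakuma \cite{sakai-sakuma}, following Agol. Lemma~\ref{lem:pair} below is a version of Lackenby's analysis of essential product disks \cite{lackenby}.

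A separate theorem of \cite[Section 7]{lp} describes homotopic arcs in $S_{B,i}$, assuming $N_\tw\geq72$ or $121$. We do not address that theorem, and so we claim no improvement to the cusp volume estimate of \cite{lp:cusp}.

\section{From the surface to a graph}\label{sec:graph}

In this section we replace $S$ by a graph, and reduce its $\pi_1$--injectivity to a statement about paths in a tree.

\subsection{Bundles}

Since $K$ is prime, a blue region and a red region share at most one edge, and the four regions at a crossing are distinct. Let $G$ be the planar graph with a vertex for each blue region and an edge for each crossing. A \emph{bundle} is the set of all crossings joining two given blue regions, when this set is non-empty.

\begin{lemma}\label{lem:bundle}
The crossings of a bundle $T$ can be numbered $x_1,\dots,x_c$ so that $x_l$ lies between red regions $\rho_{l-1}$ and $\rho_l$, where $\rho_1,\dots,\rho_{c-1}$ are bigons. The end regions $\rho_0$ and $\rho_c$ are distinct and are not bigons. Every blue region meets at least two bundles.
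\end{lemma}

\begin{proof}
Let $T$ join $v$ to $w$. The edges of $T$ in $G$ cut the sphere into $c$ disks. If two of these were not red bigons, then two edges of $T$ separating them would contradict the fact that $K$ is twist reduced. They are not all bigons, since $K$ is not a $(2,c)$--torus link. This gives the numbering. A red bigon at a crossing of $T$ has both its crossings in $T$, so $\rho_0$ and $\rho_c$ are not bigons. If $\rho_0=\rho_c$, then this region shares only one edge with each of $v$ and $w$, and $K$ is again a $(2,c)$--torus link. Finally, if $v$ met no other bundle, we would have $\rho_0=\rho_c$.
\end{proof}

There are two such numberings, each the reverse of the other. Every red bigon belongs to a unique bundle. The twist regions that we have encircled are bundles, and we call them \emph{circled}.

\subsection{The Dehn complex}

The two checkerboard surfaces cut $M$ into two polyhedra \cite{menasco}. The dual spine $Z$ of $M$ is the \emph{Dehn complex}. It has a vertex $u^+$ above the diagram and a vertex $u^-$ below. It has an edge through each region, which we name and color by that region. It has a square for each crossing, whose sides are the four regions at that crossing in cyclic order. The blue checkerboard surface meets $Z$ in a copy of $G$. The vertices of $G$ are the midpoints of the blue edges, and its edges, which we call \emph{bands}, are midlines of the squares.

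The corners of squares at $u^+$ correspond to those ends of edges of the diagram that pass under a crossing. The corners at $u^-$ correspond to the ends that pass over. As $K$ is prime and alternating, we have the following rule.

\medskip\noindent
\textbf{Corner rule.} A blue edge $v$ and a red edge $\rho$ span a corner at $u^\pm$ exactly when the regions $v$ and $\rho$ share an edge of the diagram. The corner is then unique. It belongs to the crossing reached by following that edge around $\rho$, in a direction that depends only on the sign $\pm$.
\medskip

Let $\widetilde Z$ be the universal cover of $Z$. A \emph{plane} is a component of the preimage of $G$, and a \emph{slab} is a component of the complement of the planes. By the corner rule, the boundary of a regular neighborhood of $G$ immerses in the graph formed by the red edges. So $Z$ is a graph of spaces with $\pi_1$--injective attaching maps, and the standard theory \cite{scott-wall} gives the following.
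\begin{itemize}
\item Each plane is a tree, and separates $\widetilde Z$. The graph with a vertex for each slab and an edge for each plane is a tree.
\item The red edges in each slab form a tree. Pushing a plane $H$ into an adjacent slab embeds $H$ in this tree.
\end{itemize}
We say that a vertex, edge or path of the latter tree \emph{lies on} $H$ if it is in the image of this embedding. A path in $H$ is a row of squares. It has one \emph{trace} on each side of $H$, formed by the red edges of these squares. A path is \emph{reduced} if it does not backtrack; reduced paths in $H$ have reduced traces.

\subsection{A spine for the twisted surface}

Let $T$ be a circled bundle of type $(n,r)$, joining $v$ to $w$. Its crossing circle is homotopic to the loop formed by the blue edges $v$ and $w$. A \emph{step} of $T$ is a path from the midpoint of one of these edges to the midpoint of the other, through $u^+$ or $u^-$. A \emph{long edge} of $T$ is a path of $n$ steps around the loop without backtracking. Up to reversal there are two long edges. Both join $v$ to $w$ if $n$ is odd, while there is a loop at each of $v$ and $w$ if $n$ is even.

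Let $\Gamma_0$ be the graph with the same vertices as $G$, whose edges are the long edges and the bands of the crossings that were not removed. So a circled bundle contributes no band if $r=0$, one of $x_1,x_c$ if $r=1$, and both if $r=2$. There is a natural map $\Gamma_0\to Z$.

\begin{lemma}\label{lem:spine}
There is a homotopy equivalence $\Gamma_0\to S$ whose composition with $f$ is homotopic to the natural map $\Gamma_0\to Z\subset M$.
\end{lemma}

\begin{proof}
Away from the solid tori $N(C)$ and the supports of the twists, $S$ agrees with the ordinary blue surface of $K$. This part $B^\circ$ of $S$ deformation retracts to the union of the vertices and bands of $\Gamma_0$. Near each $C$, the rest of $S$ consists of the surface $A$ swept out by the diameters, and two strips running from $\bdy A$ to $\bdy N(K)$. Collapse each strip from its side on $\bdy N(K)$. This leaves $A$ attached to $B^\circ$ along two arcs, one in $v$ and one in $w$. These arcs meet a longitude $\lambda$ of $C$, disjoint from the support of the twist, in one point each. The two halves of $\lambda$ correspond to the two steps.

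Identify the universal cover of $N(C)$ with $D^2\times\mathbb R$, so that $\lambda$ lifts to $\{1\}\times\mathbb R$ and the two points lift to the even and the odd integers. The curves $\bdy A$ lift to the helices $\theta\mapsto(e^{\sqrt{-1}\,\theta},\,m\pm n\theta/\pi)$, for $m\in\mathbb Z$ and a fixed sign. So the lifts of $A$ are helicoids, and the helicoid through $(1,m)$ meets $\{1\}\times\mathbb R$ exactly at the heights $m+n\mathbb Z$. Hence, relative to the two points, $A\to N(C)$ is homotopy equivalent to the union of the two long edges.
\end{proof}

From here to the end of Section~\ref{sec:arches}, we assume \eqref{eq:hyp}. We will use it in the form
\[ n\geq r+2,\qquad n\geq 2r+1,\qquad c\geq4. \]
Congruences are modulo the number $n$ of the bundle under discussion.

Call a crossing $x_l$ of a circled bundle \emph{admissible} if $l$ is congruent to one of $1,\dots,r$. This does not depend on the numbering, because $c+1-l\equiv r+1-l$. Let $\Gamma$ be obtained from $\Gamma_0$ by adding the missing bands of admissible crossings. If $x_l$ and $x_{l+n}$ are admissible, then the squares $x_l,\dots,x_{l+n}$ form a strip, glued along bigon edges. The part of the strip between the two bands is a \emph{rectangle}, whose other two sides are long edges. Attach all these rectangles to $\Gamma$, to form a complex $W$ that maps to $Z$. Each admissible residue class consists of three crossings, exactly one of which gives a band of $\Gamma_0$. So $W$ collapses to $\Gamma_0$.

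\subsection{A minimal loop}\label{sec:minimal}

Suppose that $f$ is not $\pi_1$--injective. Then some closed edge path in $\Gamma$ is essential in $W$, but lifts to a closed path $\gamma$ in $\widetilde Z$. Pick a slab, called the \emph{root}. The \emph{depth} of a plane, and of any band in it, is one more than the number of planes separating it from the root. Choose the loop, its lift and the root so as to minimize the sum of the depths of the bands of $\gamma$. We may assume that the loop is cyclically reduced in $\Gamma$. Minimality has two consequences.
\begin{enumerate}
\item[(M1)] No band, long edge and band of $\gamma$ form three consecutive sides of a rectangle.
\item[(M2)] If a band and a long edge of $\gamma$ form two consecutive sides of a rectangle, then the opposite band does not have smaller depth.
\end{enumerate}
Indeed, in either case we could otherwise push $\gamma$ across the rectangle.

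Each plane has a \emph{near} side, containing the root, and a \emph{far} side. Since planes are trees, $\gamma$ contains a step. We may assume that it has a step in the root. For otherwise $\gamma$ lies in the union of some plane adjacent to the root and the far side of that plane, and moving the root across the plane increases the depth of no band of $\gamma$. After finitely many such moves, the root contains a step.

The points of $\gamma$ that come from vertices of $\Gamma$ are \emph{marked}. The other endpoints of steps are \emph{unmarked}; at these, $\gamma$ crosses a plane. If two steps meet at a marked point and lie on the same side of its plane, then they belong to different bundles, because the loop is reduced.

\begin{define}
An \emph{excursion} from a plane $H$ is a subpath of $\gamma$ with its endpoints on $H$ and its interior strictly on the far side of $H$. An \emph{arch} over $H$ is a maximal subpath of $\gamma$, possibly a single point, lying in the union of $H$ and its far side. The \emph{chord} of an excursion or arch is the reduced path in $H$ with the same endpoints. Its traces are the \emph{near trace} and \emph{far trace} of the excursion or arch.
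\end{define}

Thus an arch is a concatenation of bands and excursions, joined at marked points. It is preceded and followed by steps on the near side. The next proposition will be proved in Section~\ref{sec:arches}.

\begin{prop}\label{prop:open}
Let $\alpha_1\sigma_1\cdots\sigma_{k-1}\alpha_k$ be a subpath of $\gamma$, where $k\geq2$, the $\sigma_i$ are steps in the root, and the $\alpha_i$ are arches. Then the concatenation of the near traces of $\alpha_1,\dots,\alpha_k$ is not a closed path.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $f$ is not $\pi_1$--injective, take $\gamma$ as above and write it as $\sigma_0\alpha_1\sigma_1\cdots\sigma_{k-1}\alpha_k$, where the $\sigma_i$ are its steps in the root. A step joins two different planes, so $k\geq2$. The near traces of the arches form a closed path, based at the vertex through which $\sigma_0$ passes. This contradicts Proposition~\ref{prop:open}. So $f$ is $\pi_1$--injective, and by Lemma~\ref{lem:boundary} it is also boundary--$\pi_1$--injective.
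\end{proof}

\section{Pairs of planes}\label{sec:planes}

In this section we use the diagram to describe the paths that lie on two planes at once.

Let $p$ be a vertex of $\widetilde Z$. There is one plane through each blue edge at $p$, and these planes are distinct. We call the corresponding blue region the \emph{label} of the plane at $p$. A red edge $\rho$ at $p$ lies on the plane with label $v$ exactly when the regions $\rho$ and $v$ share an edge of the diagram. The plane then has a unique square \emph{over} this red edge.

Two planes are \emph{joined by $T$ at $p$} if $T$ is the bundle between their labels. A \emph{bigon edge} is a red edge corresponding to a bigon. We will repeatedly use the following fact.
\begin{quote}
A bigon edge lies on exactly two planes. At both its endpoints, these are joined by the bundle of the bigon.
\end{quote}

Suppose $H$ and $H'$ are joined by $T$ at $p$. By the corner rule, exactly one of the two numberings of $T$ has the following property:
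\begin{equation}\label{eq:number}
\begin{aligned}
&\text{the square of $H$ over $\rho_l$ is $x_l$,} && 1\leq l\leq c,\\
&\text{the square of $H'$ over $\rho_l$ is $x_{l+1}$,} && 0\leq l\leq c-1.
\end{aligned}
\end{equation}
We call it the numbering for the ordered pair $(H,H')$ at $p$. Exchanging the planes reverses it. The square of $H$ over $\rho_0$ and the square of $H'$ over $\rho_c$ do not belong to $T$.

\begin{lemma}\label{lem:pair}
Let $H$ and $H'$ be joined by $T$ at $p$. Let $e$ be a red edge from $p$ to $p'$ that lies on both planes. Use the numberings for $(H,H')$.
\begin{enumerate}
\item If $e=\rho_l$ with $0<l<c$, then the planes are joined by $T$ at $p'$, with the same numbering.
\item If $e=\rho_c$, then at $p'$ the planes are joined by the bundle $T'\neq T$ containing the square of $H'$ over $e$, and there $e=\rho'_0$. If $e=\rho_0$, then at $p'$ they are joined by the bundle $T'\neq T$ containing the square of $H$ over $e$, and there $e=\rho'_{c'}$.
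\item Otherwise $e$ is not a bigon edge, the planes are not joined at $p'$, and no other edge at $p'$ lies on both.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ and $w$ be the labels at $p$. Along $e$, the label of a plane changes to the other blue region of its square over $e$. In case (1) the labels are exchanged and the two squares are $x_l$ and $x_{l+1}$, which gives the claim.

Suppose $e=\rho_c$. The label of $H$ becomes $w$, and that of $H'$ becomes the region opposite $w$ in its square. So the planes are joined at $p'$ by the bundle $T'$ of that square. The square of $H$ over $e$ is not in $T'$, so $e=\rho'_0$ by \eqref{eq:number}. The case $e=\rho_0$ is symmetric.

In case (3), let $\rho$ be the region of $e$. No crossing of $\rho$ joins $v$ to $w$, so these are not consecutive among the blue regions around $\rho$. By the corner rule, the labels $v',w'$ at $p'$ are the successors of $v,w$ in one direction around $\rho$. So $v,v',w,w'$ are distinct and occur in this cyclic order. A simple closed curve running through $\rho$, $v$, a crossing of $T$, and $w$ therefore separates $v'$ from $w'$. Hence no crossing joins $v'$ to $w'$, and $\rho$ is the only red region adjacent to both.
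\end{proof}

Call a reduced path \emph{tight} for $(H,H')$ if it lies on both planes and they are joined at all its vertices. Each edge of a tight path is one of the $\rho_l$ at each of its endpoints. By Lemma~\ref{lem:pair}(3), a reduced path on both planes is tight if it starts at a vertex where they are joined, and ends either at such a vertex or with a bigon edge.

\begin{lemma}\label{lem:next}
Let $P$ be a non-trivial tight path for $(H,H')$, starting at a vertex whose bundle has $c\geq2$ crossings. Suppose that $P$ ends with a bigon edge, or at a vertex whose bundle has at least two crossings. Then either some square of $H'$ over $P$ has a bigon edge on the side opposite $P$, or $P$ is the single edge $\rho_{c-1}$.
\end{lemma}

\begin{proof}
Suppose there is no such square. Consider a vertex of $P$ whose bundle has $c'$ crossings. The square of $H'$ over $\rho'_l$ has opposite edge $\rho'_{l+1}$ when $l<c'$. So the only edges that $P$ can use at this vertex are $\rho'_{c'-1}$ and $\rho'_{c'}$.

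If $P$ leaves along $\rho'_{c'}$, then it arrives at the next vertex along $\rho''_0$. So $c''=1$, and $P$ can only continue along $\rho''_{c''}$. Inductively, all later bundles have one crossing and no bigon edge occurs from then on. This contradicts the hypothesis on the end of $P$. Hence the first edge is $\rho_{c-1}$. A second edge would have to be $\rho_c$, which we have just excluded.
\end{proof}

\begin{lemma}\label{lem:wrap}
Let $\beta$ be a reduced path in a plane $H$, whose two traces lie on planes $H^-$ and $H^+$ other than $H$. Suppose that at the start of $\beta$, both $H^-$ and $H^+$ are joined to $H$ by the same bundle $T$. Suppose that the first square of $\beta$ is not in $T$, but that its red edges are the end regions $\rho_0$ and $\rho_c$ of $T$. Then every square of $\beta$ has red edges $\rho_0$ and $\rho_c$. In particular, none has a bigon edge.
\end{lemma}

\begin{proof}
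Let $v$ be the initial label of $H$, let $y$ be the first crossing of $\beta$, and let $v'$ be the other blue region at $y$. The edges that $v$ shares with $\rho_0$ and $\rho_c$ both end at $y$. So the crossings of $v$ are those of $T$ together with $y$. It follows that $\{y\}$ is a bundle with end regions $\rho_0$ and $\rho_c$, and that these are the only red regions adjacent to both $v$ and $v'$.

By Lemma~\ref{lem:pair}(2), after the first square both $H^-$ and $H^+$ are joined to $H$ by $\{y\}$. So the second square, if there is one, has red edges $\rho_0$ and $\rho_c$. It is not $y$, since $\beta$ is reduced. Now apply induction, with $\{y\}$ in place of $T$.
\end{proof}

\section{Arches and excursions}\label{sec:arches}

We return to the loop $\gamma$ of Section~\ref{sec:minimal}, and prove Proposition~\ref{prop:open}. Most of the work is an inductive description of the ends of an excursion.

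\subsection{Ends of excursions}

Each square of $\widetilde Z$ has a near red edge and a far red edge. Number its bundle so that these are $\rho_l$ and $\rho_{l-1}$ respectively, and call $l$ the \emph{index} of the square and of its band. The near edge is a bigon edge exactly when $l<c$, and then we call it a \emph{near bigon}. The far edge is a bigon edge exactly when $l>1$. By \eqref{eq:number}, the squares of one bundle at one vertex of a plane have distinct indices. Also, if the slab in \eqref{eq:number} is on the near side of $H$ and the far side of $H'$, then the square $x_l$ of either plane has index $l$.

An excursion $\eta$ from a plane $H_0$ has the form
\begin{equation}\label{eq:eta}
\eta=\sigma_0\,\alpha_1\,\sigma_1\cdots\alpha_k\,\sigma_k,\qquad k\geq1,
\end{equation}
where the $\sigma_i$ are steps in the slab on the far side of $H_0$, and $\alpha_i$ is an arch over a plane $H_i\neq H_0$. Consecutive planes $H_i$ are distinct. The far trace of $\eta$ is the free reduction of the concatenated near traces of the $\alpha_i$.

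We make definitions and statements for the initial end of $\eta$. They apply to the other end by reversing $\eta$. The \emph{bundle} of the end is the bundle $T$ of $\sigma_0$, and $c,n,r$ refer to $T$. The \emph{height} of the end is the number $t\in\{1,\dots,n\}$ of steps up to the next marked point. These steps all lead away from the root. The end is marked exactly when $t=n$.

\begin{define}\label{def:ends}
The end has \emph{level} $j\in\{1,\dots,c+1\}$ if the far trace of $\eta$ is non-trivial and begins with $\rho_{j-1}$, in the numbering for $(H_1,H_0)$. An end of level $j$ is
\begin{itemize}
\item \emph{free} if $j\leq c$ and $j\equiv t$;
\item \emph{anchored} if $t<n$ and the first $t$ steps are followed by a band of $T$ with index $j-t$.
\end{itemize}
\end{define}

If $j\leq c$, the first square of the chord belongs to $T$ and has index $j$. If $j=c+1$, it does not belong to $T$. Bands of $\gamma$ in $T$ are admissible, so no end is both free and anchored. The only admissible indices greater than $c-n$ are $2n+1,\dots,2n+r$. Hence, at an anchored end,
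\begin{equation}\label{eq:high}
t\leq r-1\ \text{ if } j=c,\qquad t\leq r\ \text{ if } j=c+1.
\end{equation}

\begin{prop}\label{prop:regular}
Every excursion $\eta$ has the following properties.
\begin{enumerate}
\item[(A)] Each end has a level, and is free or anchored.
\item[(B)] The chord has a near bigon, unless it is a single square and both ends are anchored of level $c$.
\end{enumerate}
At a free end with bundle $T$ and level $j$, the following also hold.
\begin{enumerate}
\item[(C)] If the chord has a second square and it belongs to $T$, then its index is less than $j$.
\item[(D)] If $j\geq2$, then some square other than the first has a near bigon.
\item[(E)] If $j\geq3$, then the second square belongs to $T$.
\item[(F)] If $j=1$ and the chord is a single square, then the other end is unmarked and its bundle is not $T$.
\end{enumerate}
\end{prop}

Call an excursion \emph{regular} if it satisfies (A)--(F), and call an arch \emph{regular} if all the excursions in it are. We first study regular arches.

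\subsection{Regular arches}

Consider an end of an arch $\alpha$ over $H$. The adjacent step outside $\alpha$ belongs to some bundle $T$ and leads to some plane $H'$; now $c,n,r$ refer to this $T$. The \emph{height} $s\in\{0,\dots,n-1\}$ of the end is the number of steps in $\alpha$ before its first marked point. If $s\geq1$, then $\alpha$ begins with an excursion whose initial end has bundle $T$ and height $s$. If a step lies between two arches, the heights of their ends satisfy
\begin{equation}\label{eq:sum}
s+s'=n-1.
\end{equation}

\begin{lemma}\label{lem:arch}
Let $\alpha$ be a regular arch, with notation as above.
\begin{enumerate}
\item The chord of $\alpha$ is the concatenation of its bands and the chords of its excursions. So it is trivial only if $\alpha$ is a point.
\item Suppose that the first square belongs to $T$ and has index $l$. Then either
\begin{enumerate}
\item[(a)] $l\equiv s$, and $\alpha$ begins with an excursion whose initial end has bundle $T$ and is free of level $l$; or
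\item[(b)] the first $s$ steps of $\alpha$ are followed by a band of $T$ with index $l-s$.
\end{enumerate}
\item In case {\rm(a)}, if $l=c$, then the second edge of the near trace is a bigon edge that does not lie on $H'$.
\item If $s>r$, then the near trace begins with a bigon edge of $T$.
\item If $\alpha$ has no near bigon, then $s\leq n-r-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A), a marked end of an excursion is free. So the square at that end belongs to the bundle of the end, and its index is divisible by that bundle's $n$. It is not admissible, and so it cannot cancel with a band of $\gamma$. Two consecutive excursions in $\alpha$ have different bundles at their common end, and two consecutive bands do not cancel. This proves (1).

If $s\geq1$, then (2) is (A). If $s=0$, then $\alpha$ begins with a band, giving (b), or with an excursion whose end is marked. In the latter case the bundle of that end contains the first square, so it is $T$, and we have (a).

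For (3), note that $c\geq3$. By (C) and (E), the second edge of the near trace is a bigon edge of $T$. The first edge is $\rho_c$ in the numbering for $(H,H')$. By Lemma~\ref{lem:pair}(2), these planes are not joined by $T$ at its other endpoint. So the second edge does not lie on $H'$.

For (4), let $j$ be the level of the first excursion. If its end is free, then $j\equiv s\not\equiv c$, so $j<c$. If it is anchored, then $j<c$ by \eqref{eq:high}. Either way the first square has a near bigon.

For (5), if $s\geq1$, then (B) and \eqref{eq:high} give $s\leq r-1$. Both $0$ and $r-1$ are at most $n-r-2$, by \eqref{eq:hyp}.
\end{proof}

By \eqref{eq:sum} and parts (4) and (5), we obtain the following.
\begin{itemize}
\item[($*$)] Suppose a step lies between two regular arches, one of which has no near bigon. Then the other has height greater than $r$ at that step, and its near trace begins there with a bigon edge of the bundle of the step.
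\end{itemize}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:nocancel}
Let $\alpha_1\sigma_1\cdots\sigma_{k-1}\alpha_k$ be a subpath of $\gamma$, where the $\sigma_i$ are steps in one slab, and the $\alpha_i$ are regular arches over planes $H_i$ having that slab on their near side. Then no bigon edge is cancelled in any free reduction of the concatenated near traces.
\end{lemma}

\begin{proof}
Otherwise, take an innermost cancelling pair of bigon edges. They come from arches $\alpha_a$ and $\alpha_b$ with $a<b$. The path between them is closed and contains no bigon edge.

Suppose $b\geq a+2$. Then $\alpha_{a+1}$ has no near bigon. By ($*$), the last edge for $\alpha_a$ and the first edge for $\alpha_{a+2}$ are bigon edges, of the bundles of $\sigma_a$ and $\sigma_{a+1}$ respectively. So these are the cancelling pair. The near trace of $\alpha_{a+1}$ is then closed, hence trivial, and $\alpha_{a+1}$ is a point. But $\sigma_a$ and $\sigma_{a+1}$ belong to the same bundle, so $\gamma$ backtracks. This is a contradiction.

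So $b=a+1$. Read both arches starting from $\sigma_a$. Let $T$ be the bundle of this step, and let $s$ and $s'$ be the heights of $\alpha_a$ and $\alpha_b$. The two near traces agree along a path $P$ that ends with a bigon edge. This path is tight for $(H_a,H_b)$, so its first edge is some $\rho_l$.

\smallskip
\emph{Case 1: $0<l<c$.} The first square of $\alpha_a$ is $x_l$, with index $l$. The first square of $\alpha_b$ is $x_{l+1}$, with index $c-l$. By Lemma~\ref{lem:arch}(2), each of $l-s$ and $c-l-s'$ is congruent to one of $0,\dots,r$. By \eqref{eq:sum}, their sum is congruent to $r+1$. Since $r+1$ and $2r$ are both less than $n$, the two residues add up to exactly $r+1$, and so neither is $0$. Thus both ends are in case (b) of Lemma~\ref{lem:arch}(2). The long edge containing $\sigma_a$ is then flanked by the bands $x_{l-s}$ and $x_{l+1+s'}=x_{l-s+n}$. This contradicts (M1).

\smallskip
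\emph{Case 2: $l=c$ or $l=0$.} By symmetry we may take $l=c$. The first edge of $P$ is not a bigon edge, so $s,s'\leq r$ by Lemma~\ref{lem:arch}(4). Then \eqref{eq:sum} and \eqref{eq:hyp} force $s=s'=r$. The first square of $\alpha_a$ has index $c$, and $c-s=2n$ is not admissible. So this end is in case (a). By Lemma~\ref{lem:arch}(3), the second edge of its near trace does not lie on $H_b$. But $P$ has a second edge, since it ends with a bigon edge. This is a contradiction.
\end{proof}

For an excursion $\eta$ as in \eqref{eq:eta}, define its \emph{stem} $P$ as follows. If $k=1$, it is the near trace of $\alpha_1$. If $k\geq2$, it is the initial segment of that trace up to and including its last bigon edge. The next lemma shows that there is such an edge.

\begin{lemma}\label{lem:stem}
Suppose that the arches in \eqref{eq:eta} are regular.
\begin{enumerate}
\item If $k\geq2$, then each $\alpha_i$ has a near bigon, which survives in the far trace of $\eta$. The ends of the arches at $\sigma_1,\dots,\sigma_{k-1}$ are unmarked.
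\item The stem is a non-trivial initial segment of the far trace of $\eta$. It is tight for $(H_1,H_0)$, and contains every near bigon of $\alpha_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nocancel}, all near bigons of the $\alpha_i$ survive in the far trace of $\eta$, and so lie on $H_0$. Let $0<i<k$. If one of the two heights at $\sigma_i$ exceeded $r$, then Lemma~\ref{lem:arch}(4) would give a bigon edge lying on the three distinct planes $H_i$, $H_{i+1}$ and $H_0$. This is impossible. So by \eqref{eq:sum} and \eqref{eq:hyp}, both heights equal $r$, and $r\geq1$. By ($*$), both arches have near bigons. This proves (1).

If $k\geq2$, the last edge of the stem survives, and hence so do all earlier edges. If $k=1$, the stem is the whole far trace. It is non-trivial, for otherwise $\alpha_1$ would be a point and $\sigma_1$ would be the reverse of $\sigma_0$. The planes $H_1$ and $H_0$ are joined at the start of the stem, and also at its end when $k=1$. So the stem is tight.
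\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Let $\eta$ be as in \eqref{eq:eta}, and assume that all shorter excursions are regular. Then Lemma~\ref{lem:stem} applies to $\eta$ and to the excursions inside it. Let $P$ be the stem of $\eta$. Since $P$ is tight and non-trivial, it begins with some $\rho_{j-1}$, so the initial end has a level $j$. Let $T$ and $t$ be its bundle and height. The initial end of $\alpha_1$ has height $s=t-1$.

\medskip
\underline{Step 1: Property (A).} Suppose first that $j=1$. Then the first square of $\alpha_1$ is not in $T$. If $s=0$, then $j=t=1$ and the end is free.

We claim that $s\geq1$ is impossible. In that case $\alpha_1$ begins with an excursion $\eta'$ whose initial end has bundle $T$, and necessarily level $c+1$. So both red edges of its first square are end regions of $T$. By (B), $\eta'$ has a near bigon. Let $\beta$ be the initial segment of its chord, ending with the first square that has a bigon edge on either side. The near trace of $\beta$ lies in $P$, and so on $H_0$. Its far trace lies in the stem of $\eta'$, and so on the plane of the first arch of $\eta'$. Both these planes are joined to $H_1$ by $T$ at the start of $\beta$. This contradicts Lemma~\ref{lem:wrap}.

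Now suppose $j\geq2$. The first square of $\alpha_1$ belongs to $T$ and has index $j-1$, so Lemma~\ref{lem:arch}(2) applies. In case (a) we have $j\equiv t$. Moreover $j-1\neq c$, by Lemma~\ref{lem:arch}(3), because all near bigons of $\alpha_1$ lie on $H_0$. So the end is free.

In case (b), the first $t$ steps of $\eta$ are followed by a band of $T$ with index $j-t$. Suppose $t=n$. Then $j$ is congruent to one of $1,\dots,r$, whereas $c+1\equiv r+1$ is not. So $j\leq c$ and $x_j$ is admissible. The band and the first $n$ steps are two sides of a rectangle whose opposite band lies in $H_0$, contradicting (M2). Hence $t<n$ and the end is anchored.

This proves (A). We record one consequence. If the end of $\eta$ is free and $j\geq2$, then $\alpha_1$ begins with an excursion whose initial end has bundle $T$ and is free of level $j-1$. In that situation we denote this excursion by $\eta'$.

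\medskip
\underline{Step 2: If $k\geq2$, some square of $\eta$ over $P$ has a near bigon.} Otherwise, Lemma~\ref{lem:next} shows that $P$ is the single edge $\rho_{c-1}$. So $j=c$, and only the first square of $\alpha_1$ has a near bigon. If the end of $\eta$ is free, this contradicts (D) for $\eta'$.

So the end is anchored. By \eqref{eq:high}, $t\leq r-1\leq1$, and so $\alpha_1$ begins with a band. Its other end is unmarked, by Lemma~\ref{lem:stem}(1), so it contains an excursion. The first such excursion starts at a marked point, and so its initial end is free of level at least $2$. By (D) it has a near bigon. This is again a contradiction.

\medskip
\underline{Step 3: Properties (C)--(F).} Assume that the end is free.

Suppose $j=1$. By Lemma~\ref{lem:pair}(2), at the second vertex of $P$ the planes $H_1$ and $H_0$ are joined by a bundle $T'\neq T$, and the first edge of $P$ is $\rho'_{c'}$ there. If the chord is a single square, then $k=1$ by Lemma~\ref{lem:stem}(1). So the other end has bundle $T'$ and level $c'+1$. By (A) it is anchored, and hence unmarked. This proves (F).

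Still with $j=1$, suppose that the chord has a second square and that it belongs to $T$. Its index is not $1$, as the chord is reduced. So its far edge is a bigon edge of $T$, which cannot lie on $H_1$. Thus $P$ is the single edge $\rho_0$. This is not a bigon edge, so $k=1$ and the chord has only one square. This contradiction proves (C) for $j=1$.

Now let $j\geq2$. The first edge of $P$ is a bigon edge, so $H_1$ and $H_0$ are joined by $T$ at the second vertex $p'$ of $P$. By (D) and (F), either the chord of $\eta'$ has at least two squares or $\eta'=\alpha_1$.

Suppose that $P$ has a second edge. It is some $\rho_l$. If $l\geq1$, then the second square of $\eta'$ belongs to $T$ and has index $l$. So in all cases $l<j-1$, by (C) for $\eta'$. The second square of $\eta$ therefore belongs to $T$ and has index $l+1<j\leq c$. This gives (C), (D) and (E).

Suppose instead that $P$ is a single edge. By (D) for $\eta'$, we must have $j=2$, so (E) is vacuous. If $k=1$, then $\alpha_1=\eta'$ has a single square, and (F) for $\eta'$ shows that $\sigma_1$ does not belong to $T$. But $\sigma_1$ passes through $p'$ from $H_1$ to $H_0$, which is a contradiction. So $k\geq2$, and (D) follows from Step 2 applied at the other end of $\eta$.

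If (C) failed, the second square would have index greater than $2$. Its far edge would be a bigon edge of $T$ at $p'$, and so would lie only on $H_0$ and $H_1$. This edge is not in $P$, so it does not come from $\alpha_1$. Since some edge from $\alpha_2$ survives in the far trace, it must come from $\alpha_2$. But $H_2$ is neither $H_0$ nor $H_1$. So (C) holds.

\medskip
\underline{Step 4: Property (B).} If $k\geq2$, this follows from Step 2. Suppose $k=1$ and there is no near bigon. By Lemma~\ref{lem:next}, the far trace is the single edge $\rho_{c-1}$. So both ends have bundle $T$ and level $c$. By (D), neither is free.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
All arches are regular, by Proposition~\ref{prop:regular}. By ($*$), one of $\alpha_1$ and $\alpha_2$ has a near bigon. By Lemma~\ref{lem:nocancel}, it survives free reduction. A closed path in a tree reduces to a point, so the concatenation is not closed.
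\end{proof}

\section{Boundary--$\pi_1$--injectivity}\label{sec:boundary}

No further combinatorics is needed here, because the two properties are equivalent. In this section we do not assume \eqref{eq:hyp}.

\begin{lemma}\label{lem:boundary}
A twisted checkerboard surface is boundary--$\pi_1$--injective if and only if it is $\pi_1$--injective.
\end{lemma}

\begin{proof}
We first check that each component of $S$ has negative Euler characteristic. By Lemma~\ref{lem:bundle}, every vertex of $\Gamma_0$ has valence at least two, and a vertex meeting a circled bundle has valence at least three. If some bundle is circled, then every component of $\Gamma_0$ contains such a vertex, since $G$ is connected. If none is, then $\Gamma_0=G$, which is not a cycle as $K$ is not a $(2,q)$--torus link. The claim follows from Lemma~\ref{lem:spine}. So we may give $S$ a hyperbolic metric with geodesic boundary.

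Suppose $f$ is $\pi_1$--injective, and that $f\circ\alpha$ is homotopic rel endpoints into $\bdy M$. Let $\delta_0$ and $\delta_1$ be the boundary loops of $S$ based at the endpoints of $\alpha$. The images of $\delta_0$ and $\alpha\delta_1\alpha^{-1}$ lie in the fundamental group of one boundary torus, and so commute. Hence the two elements commute in $\pi_1(S)$, and have the same axis in the universal cover of $S$. These axes are the boundary lines containing the endpoints of a lift of $\alpha$. So $\alpha$ is homotopic rel endpoints into $\bdy S$.

Conversely, suppose that $\alpha$ is an essential loop, based on $\bdy S$, such that $f\circ\alpha$ is null-homotopic. Then $f\circ\alpha$ is homotopic rel endpoints into $\bdy M$. But $\alpha$ is not a power of a boundary curve of $S$, since these are longitudes of $K$ and $\bdy M$ is incompressible. So $f$ is not boundary--$\pi_1$--injective.
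\end{proof}

\section{Inessential twisted surfaces}\label{sec:examples}

We now prove Theorem~\ref{thm:sharp}. The types that violate \eqref{eq:hyp} are
\[ (1,0),\quad (1,1),\quad (2,1),\quad (1,2),\quad (2,2),\quad (3,2),\quad (4,2). \]
By Lemmas~\ref{lem:spine} and~\ref{lem:boundary}, it suffices in each case to give an example where $\Gamma_0\to Z$ is not $\pi_1$--injective.

For type $(1,0)$, take the $(2,2,2)$--pretzel link, with all three twist regions circled. It has three blue regions. The three long edges through $u^+$ form a triangle in $\Gamma_0$. This maps to a tripod in $Z$, and so is null-homotopic.

\subsection{Twist knots}

For the other types, let $c=2n+r$ and let $K$ be the $(c,1,1)$--pretzel diagram, which is the standard diagram of a hyperbolic twist knot. It has three blue regions $L$, $R$ and $O$. The circled bundle $x_1,\dots,x_c$ joins $R$ to $L$. A crossing $y$ joins $L$ to $O$, and a crossing $z$ joins $O$ to $R$. Put $a=\rho_0$ and $b=\rho_c$.

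Orient the edges of $Z$ from $u^-$ to $u^+$, and collapse the edge $O$. For a suitable choice of handedness, the squares give the relations
\[ L=ab,\qquad R=ba,\qquad \rho_l=L\rho_{l-1}^{-1}R\quad(1\leq l\leq c). \]
In particular $a$ and $b$ generate $\pi_1(M)$. Slide each vertex of $G$ down its blue edge to $u^-$. The bands, directed as above, become
\[ x_l=\rho_{l-1}L^{-1},\qquad y=a,\qquad z=b^{-1}. \]
The crossing circle is $C=LR^{-1}$, and the relations give $x_{l+2}=Cx_lC^{-1}$.

Base $\Gamma_0$ at $O$, with maximal tree $y\cup z$. Define $g_l=zx_ly=b^{-1}\rho_{l-1}b^{-1}$ and
\[ p=y^{-1}Cy=ba^{-1}b^{-1}a,\qquad q=zCz^{-1}=b^{-1}aba^{-1},\qquad h=zy=b^{-1}a. \]
Then $hp=qh$ and $g_{l+2}=qg_lp^{-1}$. Computing $\rho_1$ from $\rho_0$, and $\rho_{c-1}$ and $\rho_{c-2}$ from $\rho_c$, we find
\begin{equation}\label{eq:g}
g_1=hb^{-1},\qquad g_2=qap^{-1},\qquad g_{c-1}=q^{-1}a^{-1}h,\qquad g_c=ah.
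\end{equation}

Let $J$ be the image of $\pi_1(\Gamma_0)$. The two long edges give the generators $p^{n/2}$ and $q^{n/2}$ if $n$ is even, and $hp^{(n-1)/2}$ and $hp^{-(n+1)/2}$ if $n$ is odd. In both cases $J$ contains $p^n$ and $q^n$, and we have $g_{l+2n}=q^ng_lp^{-n}$. So $J$ contains $g_1$ and $g_c$. When $r=2$, it also contains $g_2$ and $g_{c-1}$.

A finite index subgroup of $\pi_1(M)$ contains $\mathbb Z^2$, and so is not free. Hence $f$ is not $\pi_1$--injective if $J$ has finite index. This settles all but one of the remaining types.

\smallskip
\emph{Types $(1,1)$ and $(1,2)$.} Here $h\in J$, so $a,b\in J$ by \eqref{eq:g}.

\smallskip
\emph{Type $(2,2)$.} Here $p,q\in J$. So $g_2$ gives $a\in J$, and then $g_c$ gives $b\in J$.

\smallskip
\emph{Type $(2,1)$.} Again $p,q\in J$. So $J$ contains $g_cp^{-1}g_1^{-1}=ab$ and $g_1^{-1}qg_c=ba$, and hence also $(ab)g_1=a^2b^{-1}$ and $(ba)g_c^{-1}=b^2a^{-1}$. In the free group on $a$ and $b$, these four words generate the kernel of the map to $\mathbb Z/3$ with $a\mapsto1$ and $b\mapsto-1$. So $J$ has index at most three.

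\smallskip
\emph{Type $(3,2)$.} Here $J$ contains $q^3$ and $hp=qh$. Multiplying $g_c$, $g_1$, $g_{c-1}$ and $g_2$ on the right by $(qh)^{-1}$ shows that it contains
\[ aq^{-1},\qquad b^{-1}q^{-2},\qquad q^{-1}a^{-1}q^{-1},\qquad qbq^{-2}. \]
So the cosets $J_m=Jq^m$, for $m\in\mathbb Z/3$, satisfy
\[ J_0a=J_1,\qquad J_0b^{-1}=J_2,\qquad J_1a=J_2,\qquad J_1b=J_2. \]
Since $qa=b^{-1}ab$, we get $J_1b=J_2=J_0qa=J_2ab$. Hence $J_2a=J_1=J_0a$, and $J_2=J_0$. So $q\in J$, and therefore $a,b\in J$.

\subsection{Ten crossings}

It remains to treat type $(4,2)$, where we exhibit a relation. The group $\pi_1(\Gamma_0)$ is free on four generators, whose images are $p^2$, $q^2$, $g_1$ and $g_{10}$.

By \eqref{eq:g}, the equation $g_{10}=q^4g_2p^{-4}$ reads $ah=q^5ap^{-5}$. Since $p=h^{-1}qh$ and $ah^{-1}=b$, this becomes
\begin{equation}\label{eq:rel}
aq^5=q^5b.
\end{equation}
Let $\Lambda=g_{10}\,p^{10}g_1^{-1}$. Using $hbh^{-1}=qb$, then \eqref{eq:rel} twice, and then $bqa=ab$, we obtain
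\[ \Lambda=aq^{11}b=q^5(bqa)q^5=q^5ab\,q^5. \]
Now $qg_{10}=b^{-1}a^2$ and $g_1^{-1}q=b^2a^{-1}$. Hence
\begin{align*}
q^{-10}\Lambda\,q^{-4}g_{10}&=q^{-5}ab\,(qg_{10})=q^{-5}a^3,\\
g_1^{-1}q^{-4}\Lambda\,q^{-10}&=(g_1^{-1}q)\,ab\,q^{-5}=b^3q^{-5}.
\end{align*}
The right-hand sides are equal, by \eqref{eq:rel}. So in $\pi_1(M)$ we have
\[ q^{-10}\,g_{10}\,p^{10}\,g_1^{-1}\,q^{-4}\,g_{10}=g_1^{-1}\,q^{-4}\,g_{10}\,p^{10}\,g_1^{-1}\,q^{-10}. \]
The two sides are distinct reduced words in $p^2$, $q^2$, $g_1$ and $g_{10}$. Thus $f$ is not $\pi_1$--injective. This completes the proof of Theorem~\ref{thm:sharp}, and with it that of Theorem~\ref{thm:main}.

\end{document}
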